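\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\sech}{\operatorname{sech}}
\newcommand{\dome}{\operatorname{Dome}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\CC}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Hs}{{\mathbb H}^3}
\def\eproof{\hfill$\Box$ \medskip}

\begin{document}

\title{An Elementary Proof of the Schwarzian Bound on Bending}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bridgeman and Tee bounded the bending of the two convex hull boundaries associated to a univalent map $f$ by an explicit function of the Schwarzian norm $\|Sf\|_\infty$. We give a short proof of their theorem that does not use Epstein surfaces. A Riccati equation shows that, seen from any point of its dome, the image of $f$ lies in a spherical disk of radius $\pi/2+\sin^{-1}(2\|Sf\|_\infty)$, and that the same is true of the complementary domain. The bending bound then follows from the spherical law of cosines.
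\end{abstract}

\maketitle

\section{Introduction}

A univalent map $f$ of the unit disk is M\"obius exactly when its Schwarzian derivative $Sf$ vanishes, and also exactly when the dome over its image is not bent. Quantitative information on each condition has been available for some time. On the analytic side there are the theorems of Nehari \cite{Neh} and Ahlfors--Weill \cite{AW}. On the geometric side there are the bending estimates of Epstein--Marden--Markovic \cite{EMM} and Bridgeman--Canary--Yarmola \cite{BCY}. Bridgeman and Tee \cite{BT} connected the two by an explicit upper bound for the bending in terms of $\|Sf\|_\infty$. For related later work, see \cite{BCS} and \cite{Tee}.

The proof in \cite{BT} has two steps. One bounds the thickness of the convex hull of $\partial f(\Delta)$. It rests on Epstein's theorem \cite{Eps}, which gives the principal curvatures of the Poincar\'e--Epstein surface and shows that the surface is embedded and that its normal flow foliates $\Hs$. The other bounds bending by thickness. It projects three half-spaces to a common perpendicular plane and analyzes the resulting configurations of geodesics.

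We keep this two-step plan, but carry out both steps on the sphere at infinity. In place of Epstein's theorem we maximize the spherical derivative of $f$ and use one invariant disk for a Riccati equation. In place of the projection and the planar configurations we use the triangle inequality and the law of cosines on the sphere. Both steps are proved in full. Apart from textbook material, we quote only that $f(\Delta)$ is a Jordan domain, and the standard inequality between bending and the angle of two support planes. The proof in \cite{BT} uses both facts as well.

\section{Results}

For a univalent map $f:\Delta\to\hat\CC$ of the unit disk, set
$$Sf=\left(\frac{f''}{f'}\right)'-\frac12\left(\frac{f''}{f'}\right)^2,\qquad \|Sf\|_\infty=\sup_{z\in\Delta}\ \frac14(1-|z|^2)^2|Sf(z)|.$$
Write $\beta_f$ for the bending lamination of the dome of $f(\Delta)$. For $L>0$, the norm $\|\beta_f\|_L$ is the supremum of the transverse measures $i(\beta_f,\alpha)$ of open transverse arcs $\alpha$ of length less than $L$. As in \cite[Section 2]{BCY} and \cite[Section 4]{BT}, the arcs are geodesic in the intrinsic metric of the boundary of the dome.

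\begin{theorem}[Bridgeman--Tee, \cite{BT}]\label{thm:main}
Suppose that $L>0$ and that $f:\Delta\to\hat\CC$ is univalent, with $\|Sf\|_\infty\le\frac12\sech(L)$. Let $g$ map $\Delta$ conformally onto $\hat\CC-\overline{f(\Delta)}$. Then $\|\beta_f\|_L$ and $\|\beta_g\|_L$ are both at most $B_L(\|Sf\|_\infty)$, where
$$B_L(x)=\begin{cases}
2\tan^{-1}\left(\dfrac{2e^Lx}{\sqrt{1-4x^2}}\right) & 0\le x\le \frac{1}{2\sqrt{1+e^{2L}}},\\[3mm]
\cos^{-1}\left(1-8x^2-4\sinh(L)\,x\sqrt{1-4x^2}\right) & \frac{1}{2\sqrt{1+e^{2L}}}\le x\le\frac12\sech(L).
\end{cases}$$
\end{theorem}

\noindent{\bf The angle $\delta$:} It is convenient to substitute $2x=\sin\delta$ with $0\le\delta<\pi/2$. The condition $x\le\frac12\sech(L)$ becomes $\tanh L\le\cos\delta$, and
\begin{equation}\label{eq:B}
B_L\left(\tfrac12\sin\delta\right)=\begin{cases}
2\tan^{-1}(e^L\tan\delta) & \tan\delta\le e^{-L},\\
\cos^{-1}(\cos2\delta-\sinh L\,\sin2\delta) & \tan\delta\ge e^{-L}.
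\end{cases}
\end{equation}
We will see that $\delta$ bounds the amount by which either domain, viewed from its dome, extends beyond a hemisphere.

Theorem \ref{thm:main} is proved in Sections \ref{sec:bend} and \ref{sec:schwarz}. Section \ref{sec:sharper} is not needed for the proof. It shows that a different choice of viewpoint lowers the slope of the bound at $x=0$ from $4e^L$ to $2(e^L+1)$.

\section{Background}

\subsection{Round disks and half-spaces}
We identify $\hat\CC$ with the unit sphere in $\R^3$ by stereographic projection, and $\Hs$ with the open unit ball by the Klein model. A point $p$ of the ball has $|p|=\tanh d(0,p)$.

Let $D(u,r)$ be the open round disk with center $u$ and spherical radius $r\in(0,\pi)$. The open half-space over it is
$$H(D(u,r))=\{p\in\Hs \mid p\cdot u>\cos r\}.$$
The disk $\{|w|<s\}$ has spherical radius $2\tan^{-1}s$. If $D(u,r)\subseteq D(v,R)$, then $u$ is within spherical distance $R-r$ of $v$.

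Suppose that the circles bounding $D(u_1,r_1)$ and $D(u_2,r_2)$ cross or coincide. Then the planes over them meet. Their {\em exterior angle} $\theta\in[0,\pi)$ is the angle between the inward normals of the two disks at a common boundary point. If $\omega$ is the spherical distance from $u_1$ to $u_2$, the law of cosines reads
\begin{equation}\label{eq:cos}
\cos\omega=\cos r_1\cos r_2+\sin r_1\sin r_2\cos\theta .
\end{equation}

\subsection{Domes and bending}
Let $U\subset\hat\CC$ be a Jordan domain. Removing from $\Hs$ the half-spaces $H(D)$ over all round disks $D\subseteq U$ leaves a closed convex set $\dome(U)$. In particular, if $0\in\dome(U)$ then $U$ contains no round disk larger than a hemisphere.

If $D\subseteq U$ and the plane $\partial H(D)$ contains a point $p\in\dome(U)$, we call $\partial H(D)$ a {\em support plane} and $D$ a {\em support disk} at $p$. One support disk cannot properly contain another, since the plane over the smaller disk would then miss the dome.

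By Thurston's theorem, $\partial\dome(U)$ is intrinsically a hyperbolic plane, bent along a measured lamination $\beta_U$ (see \cite{EM}). Thus $\beta_f=\beta_{f(\Delta)}$. We use one standard property of the bending measure; see \cite[Lemma 4.1]{BC}, or \cite[Section 2]{BCY} for a statement in the present setting. {\em Let $\alpha$ be a closed transverse geodesic arc in $\partial\dome(U)$. If any two support planes at points of $\alpha$ meet, with exterior angle at most $\Theta$, then}
\begin{equation}\label{eq:roof}
i(\beta_U,\alpha)\le\Theta .
\end{equation}

\section{Bounding bending by visual radius}\label{sec:bend}

We say that a Jordan domain $U$ has {\em visual radius at most $R$} if, whenever a point of $\dome(U)$ is moved to the origin by a M\"obius transformation, the image of $U$ lies in a round disk of radius $R$.

\begin{theorem}\label{thm:bend}
Let $L>0$ and $0<\delta<\pi/2$ satisfy $\tanh L\le\cos\delta$. If $U$ has visual radius at most $\pi/2+\delta$, then
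$$\|\beta_U\|_L\le B_L\left(\tfrac12\sin\delta\right).$$
\end{theorem}

\noindent{\bf Proof:} Any two points on an arc of length less than $L$ are less than $L$ apart in $\Hs$. Now apply \eqref{eq:roof} and the next lemma. \eproof

\subsection{Spherical trigonometry}

\begin{lemma}\label{lem:angle}
Under the hypotheses of Theorem \ref{thm:bend}, support planes at points $p_1,p_2$ with $d(p_1,p_2)<L$ meet, with exterior angle $\theta\le B_L(\frac12\sin\delta)$.
\end{lemma}

\noindent{\bf Proof:} Move $p_1$ to the origin. The support disks are then $D(u_1,\pi/2)$ and $D(u_2,\pi/2-\eta)$, with $0\le\eta<\pi/2$. The point $p_2$ lies outside the first half-space and on the second plane, so
\begin{equation}\label{eq:p}
p_2\cdot u_1\le0,\qquad \sin\eta=p_2\cdot u_2\le|p_2|<\tanh L\le\cos\delta .
\end{equation}
In particular $\tan\eta<\sinh L$ and $\delta+\eta<\pi/2$.

Both disks lie in a single disk of radius $\pi/2+\delta$, whose center is within $\delta$ of $u_1$ and within $\delta+\eta$ of $u_2$. So the distance $\omega$ from $u_1$ to $u_2$ satisfies
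$$\omega\le2\delta+\eta<\pi-\eta .$$
As $\pi-\eta$ is the sum of their radii, the support disks overlap. Neither properly contains the other, so their circles cross or coincide, and the planes meet. By \eqref{eq:cos} we have $\cos\eta\cos\theta=\cos\omega\ge\cos(2\delta+\eta)$. Therefore
\begin{equation}\label{eq:key}
\cos\theta\ \ge\ \cos2\delta-\tan\eta\,\sin2\delta\ \ge\ \cos2\delta-\sinh L\,\sin2\delta ,
\end{equation}
which gives the second line of \eqref{eq:B}.

For the first line, suppose that $\tan\delta\le e^{-L}$, or equivalently that $\cot2\delta\ge\sinh L$. Then $\cos\theta\ge0$ by \eqref{eq:key}, so $\cos\omega\ge0$. The vector $u_2-(\cos\omega)u_1$ has length $\sin\omega$, and \eqref{eq:p} gives
$$\sin\eta\le p_2\cdot\big(u_2-(\cos\omega)u_1\big)\le\tanh L\,\sin\omega .$$
Squaring and substituting $\sin^2\omega=\sin^2\eta+\cos^2\eta\sin^2\theta$, we get $\tan\eta\le\sinh L\,\sin\theta$. The first inequality of \eqref{eq:key} now yields
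$$\cos2\delta-\cos\theta\le\sinh L\,\sin2\delta\,\sin\theta .$$
In terms of $T=\tan(\theta/2)$ and $A=\tan\delta$ this is $T^2-A^2\le2AT\sinh L$, that is,
$$(T-e^LA)(T+e^{-L}A)\le0 .$$
Hence $\tan(\theta/2)\le e^L\tan\delta$. \eproof

\section{Schwarzian bound on visual radius}\label{sec:schwarz}

In this section $f:\Delta\to\hat\CC$ is univalent and
$$k=2\|Sf\|_\infty=\sin\delta,\qquad 0<\delta<\pi/2 .$$
Since $\|Sf\|_\infty<1/2$, the image $\Omega=f(\Delta)$ is a Jordan domain \cite{AW}. Let $\Omega^*=\hat\CC-\overline\Omega$.

We begin with a growth estimate. It is a weak form of the sharp bounds of Chuaqui and Osgood \cite{CO1}, and we give a direct proof of both inequalities at once. The function $m$ in the proof is the expression used by Pommerenke \cite{Pom} to define the order of a locally univalent map.

\begin{lemma}\label{lem:growth}
If $f(z)=\lambda z+O(z^3)$ at the origin, then for $0<|z|<1$
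$$\sqrt{1-k}<\left|\frac{\lambda z}{f(z)}\right|<\sqrt{1+k}.$$
\end{lemma}

\noindent{\bf Proof:} Fix $z$ and set
$$h(t)=\frac{f(tz)}{1-f(tz)/f(z)}=\lambda z\,t+\frac{(\lambda z)^2}{f(z)}\,t^2+O(t^3),\qquad m(t)=(1-t^2)\frac{h''(t)}{2h'(t)}-t ,$$
reading $1/f(z)=0$ if $z$ is a pole. The map $h$ is univalent on $|t|<1/|z|$, and its only pole is at $t=1$, where $h''/h'=2/(1-t)+O(1)$. Thus $m$ is smooth on $[0,1]$, with
$$m(0)=\frac{\lambda z}{f(z)},\qquad m(1)=1 .$$
Differentiating $m$ gives the Riccati equation
\begin{equation}\label{eq:ric}
(1-t^2)\,m'=m^2-1+q,\qquad q=\tfrac12(1-t^2)^2\,Sh .
\end{equation}
Since $Sh(t)=z^2Sf(tz)$, we have $|q|\le k|z|^2<k$ on $[0,1)$.

Let $E\subset\CC$ be the open disk whose diameter is the interval $(\sqrt{1-k},\sqrt{1+k})$. Its center $c$ and radius $\rho$ satisfy $c^2+\rho^2=1$ and $2c\rho=k$. If $m=c+\rho\zeta$ with $|\zeta|=1$, then
$$\bar\zeta\,(m^2-1)=k+\rho^2(\zeta-\bar\zeta)$$
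has real part $k$, so $\Re(\bar\zeta m')>0$ by \eqref{eq:ric}. In other words, whenever the path $m$ meets $\partial E$ it is moving strictly outward, so it can never enter $E$. As $m(1)\in E$, we must have $m(0)\in E$, and the lemma follows. \eproof

Next we show that the normalization in the lemma can be achieved with any given point of $\Hs$ at the origin. The device of maximizing the spherical derivative appears in the work of Mej\'ia and Pommerenke \cite{MP}, and its Euclidean counterpart is used in \cite{CO2}. The resulting statement is a form of the thickness bound in \cite{BT}.

\begin{theorem}\label{thm:radius}
Both $\Omega$ and $\Omega^*$ have visual radius at most $\pi/2+\delta$.
\end{theorem}

\noindent{\bf Proof:} The norm $\|Sf\|_\infty$ is unchanged if we postcompose $f$ with a M\"obius transformation or precompose it with an automorphism of $\Delta$. Move the given point of $\dome(\Omega)$ or $\dome(\Omega^*)$ to the origin, and consider
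$$\sigma(z)=\frac{(1-|z|^2)\,|f'(z)|}{1+|f(z)|^2}.$$
Rotating the sphere does not change $\sigma$. Precomposing $f$ with an automorphism $\phi$ replaces $\sigma$ by $\sigma\circ\phi$.

After a rotation, $\infty\in\Omega^*$ and $\Omega$ is bounded. Koebe's theorem then gives $\sigma(z)\le4\operatorname{dist}(f(z),\partial\Omega)\to0$ as $|z|\to1$, so $\sigma$ attains a maximum. Using an automorphism and another rotation, we arrange that the maximum is at $0$ and that $f(0)=0$. Then
$$\sigma(z)=|f'(0)+f''(0)z|+O(|z|^2),$$
which forces $f''(0)=0$.

Put $a=|f'(0)|/\sqrt{1+k}$ and $b=|f'(0)|/\sqrt{1-k}$. By Lemma \ref{lem:growth}, $|w|<b$ on $\Omega$ and $|w|\ge a$ on $\partial\Omega$. Since $0\in\Omega$, it follows that
$$\{|w|<a\}\subseteq\Omega\subseteq\{|w|<b\},\qquad \{|w|>b\}\subseteq\Omega^*\subseteq\{|w|>a\}.$$
If the origin of $\Hs$ lies in $\dome(\Omega)$, then $\{|w|<a\}$ is no larger than a hemisphere. So $a\le1$ and $\Omega\subseteq\{|w|<b/a\}$. If it lies in $\dome(\Omega^*)$, then likewise $b\ge1$ and $\Omega^*\subseteq\{|w|>a/b\}$. Each of these two disks has spherical radius
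$$2\tan^{-1}\frac ba=2\tan^{-1}\sqrt{\frac{1+\sin\delta}{1-\sin\delta}}=\frac\pi2+\delta .$$
\eproof

\noindent{\bf Proof of Theorem \ref{thm:main}:} If $Sf=0$, both domains are round disks and there is no bending. Otherwise write $2\|Sf\|_\infty=\sin\delta$ with $0<\delta<\pi/2$. By hypothesis $\tanh L\le\cos\delta$. Theorem \ref{thm:radius} shows that Theorem \ref{thm:bend} applies to both $\Omega$ and $\Omega^*$. Hence $\|\beta_f\|_L$ and $\|\beta_g\|_L$ are at most $B_L(\frac12\sin\delta)=B_L(\|Sf\|_\infty)$. \eproof

\section{A symmetric viewpoint}\label{sec:sharper}

In Lemma \ref{lem:angle} we followed \cite{BT} in looking at the configuration from $p_1$, and this is what produces the function $B_L$. Looking from a point between $p_1$ and $p_2$ gives a single formula.

\begin{theorem}
Under the hypotheses of Theorem \ref{thm:main}, and with $x=\|Sf\|_\infty$, both $\|\beta_f\|_L$ and $\|\beta_g\|_L$ are at most
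$$2\sin^{-1}\left(\frac{2x}{1-\tanh(L/2)\sqrt{1-4x^2}}\right).$$
\end{theorem}

This bound reaches $\pi$ at $x=\frac12\sech(L)$, as $B_L$ does. As $x\to0$ it is asymptotic to $2(e^L+1)x$, whereas $B_L(x)\sim4e^Lx$.

\medskip
\noindent{\bf Proof:} We may assume that $2x=\sin\delta>0$. By \eqref{eq:roof} and Theorem \ref{thm:radius}, it suffices to bound the angle $\theta$ of Lemma \ref{lem:angle}. The segment $[p_1,p_2]$ lies in the dome and contains a point equidistant from the two support planes. Move that point to the origin.

The support disks are now $D(u_i,\pi/2-\eta)$ with a common $\eta\ge0$, and $\sin\eta=p_i\cdot u_i<\tanh L\le\cos\delta$. As before, the triangle inequality gives $\omega\le2(\delta+\eta)<\pi$. By \eqref{eq:cos} we have $\sin(\omega/2)=\cos\eta\,\sin(\theta/2)$, so
\begin{equation}\label{eq:sym}
\sin(\theta/2)\le\sin\delta+\cos\delta\,\tan\eta .
\end{equation}
If $\eta>0$, write $p_1=-\tanh(\ell_1)v$ and $p_2=\tanh(\ell_2)v$, where $|v|=1$, $\ell_i>0$ and $\ell_1+\ell_2<L$. Since $\coth$ is convex and decreasing on $(0,\infty)$,
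$$2\cos\eta\,\sin(\theta/2)=|u_2-u_1|\ge(u_2-u_1)\cdot v=\sin\eta\,(\coth\ell_1+\coth\ell_2)\ge2\sin\eta\,\coth(L/2).$$
Thus $\tan\eta\le\tanh(L/2)\sin(\theta/2)$, and this also holds if $\eta=0$. Substituting in \eqref{eq:sym} and solving for $\sin(\theta/2)$ gives the result. \eproof

\end{document}
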